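\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\hss}{\textup{\textsc{HSS}}}
\newcommand{\bc}{\textup{\textsc{BC}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\bx}{box}

\title{The Parameterized Hardness of Hypervolume Subset Selection\\ in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cost of solving \textsc{Hypervolume Subset Selection} exactly in every fixed dimension. An instance consists of $n$ points in the positive orthant of $\R^d$ and an integer~$k$. Each point spans an axis-parallel box with the origin, and the task is to select $k$ boxes whose union has maximum volume. This is a standard way to choose representative solutions in multi-objective optimization. The problem takes polynomial time for $d=2$. Bringmann, Cabello, and Emmerich (SoCG 2017) gave an $n^{O(\sqrt{k})}$ time algorithm for $d=3$. They asked whether this is optimal, and whether the $n^{O(k)}$ time of exhaustive search is optimal for $d\geq 4$. We answer both questions positively. In three dimensions the problem is W[1]-hard for parameter $k$, and the Exponential Time Hypothesis excludes a runtime of $f(k)\cdot N^{o(\sqrt{k})}$, where $N$ is the input length, even if the coordinates are written in unary. In four or more dimensions it excludes a runtime of $f(k)\cdot N^{o(k)}$.

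Additionally we show that small coordinates help little in four dimensions: for unary inputs a runtime of $f(k)\cdot N^{o(k/\log k)}$ is still excluded.
\end{abstract}

\section{Introduction}

A point $p\in\R^d_{>0}$ defines the \emph{anchored box} $\bx(p)=[0,p_1]\times\dots\times[0,p_d]$. For a finite point set $S$, let $\mu(S)$ be the volume of $\bigcup_{p\in S}\bx(p)$. Given a set $P\subseteq\R^d_{>0}$ of $n$ points and an integer $k$, the \textsc{Hypervolume Subset Selection} (\hss) problem asks for a \emph{selection} $S\subseteq P$ with $|S|\leq k$ that maximizes $\mu(S)$. The decision version asks whether $\mu(S)$ can reach a given threshold. The problem comes from multi-objective optimization, where the points are candidate solutions and the coordinates are $d$ objectives to be maximized. There $\mu(S)$ is called the \emph{hypervolume indicator}~\cite{ZT99,GFP21}, and it measures the set of outcomes that some member of $S$ matches or beats in all objectives. An instance of \hss{} arises whenever many trade-offs have to be reduced to a few, for example to present them to a decision maker or to form the next generation of an evolutionary algorithm~\cite{BNE07}. The number of objectives is usually small, and we treat $d$ as a constant. We write $N$ for the length of the input.

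For $d=2$ the problem can be solved in $O(nk+n\log n)$ time~\cite{BFK14,Kuhn16}. For larger $d$, trying all subsets takes $n^{O(k)}$ arithmetic operations. Bringmann, Cabello, and Emmerich~\cite{BCE17} proved that \hss{} is NP-hard for $d=3$, and reduced the runtime for this case to $n^{O(\sqrt{k})}$. As $k$ is often much smaller than $n$, one would like the problem to be \emph{fixed-parameter tractable}, i.e., solvable in $f(k)\cdot N^{O(1)}$ time for some computable function $f$. NP-hardness does not exclude this. The standard tools that do are W[1]-hardness and the \emph{Exponential Time Hypothesis (ETH)}, which states that for some $\delta>0$ no algorithm solves \textsc{3-SAT} on $\nu$ variables in $O(2^{\delta\nu})$ time~\cite{IPZ01,book}.

Bringmann et al.~\cite{BCE17} left open whether ETH implies lower bounds of $n^{\Omega(\sqrt{k})}$ for $d=3$ and $n^{\Omega(k)}$ for $d\geq 4$, or whether there are faster algorithms, for instance with runtime $n^{O(k^{1-1/d})}$. To our knowledge, not even W[1]-hardness has been shown in any fixed dimension. We prove both lower bounds, beginning with three dimensions.

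\begin{thm}\label{thm:three}
For $d=3$ the \hss{} problem is \textup{W[1]}-hard for parameter $k$, even if all coordinates are integers written in unary. Under ETH, such instances can be solved neither in $f(k)\cdot N^{o(\sqrt{k})}$ time for any computable function $f$, nor in $2^{o(\sqrt{n})}\cdot N^{O(1)}$ time.
\end{thm}

Hence the exponent in the algorithm of~\cite{BCE17} is optimal up to a constant factor. The same paper gives a $(1-\eps)$-approximation in $f(\eps)\cdot N^{O(1)}$ time for every fixed $d$. Theorem~\ref{thm:three} shows that the dependence on $1/\eps$ cannot be made polynomial, even at the price of an arbitrary computable factor $f(k)$, unless FPT=W[1]. Indeed, all volumes in a unary instance are integers of size at most $N^3$, so an approximation with $\eps<N^{-3}$ is exact.

Many geometric problems with an $n^{O(\sqrt{k})}$ time algorithm in the plane can be solved in $n^{O(k^{1-1/d})}$ time in $\R^d$~\cite{MS14}. Our second result shows that \hss{} does not degrade in this gradual way. A single additional objective makes exhaustive search optimal, up to a constant factor in the exponent.

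\begin{thm}\label{thm:four}
Under ETH, for every $d\geq 4$ the \hss{} problem can be solved neither in $f(k)\cdot N^{o(k)}$ time for any function $f$, nor in $2^{o(n)}\cdot N^{O(1)}$ time.
\end{thm}

The instances behind Theorem~\ref{thm:four} have coordinates that are too large to be written in unary. One might therefore still hope for an exponent of $O(k^{1-1/d})$ when the objectives take small integer values. This is ruled out as well. Whether the logarithmic factor in the following bound can be removed remains open.

\begin{thm}\label{thm:unary}
Under ETH, for every $d\geq 4$ the \hss{} problem cannot be solved in $f(k)\cdot N^{o(k/\log k)}$ time for any computable function $f$, even if all coordinates are integers written in unary.
\end{thm}

Our proofs build on the reduction of Feldmann and Marx~\cite{FM20} from \textsc{Grid Tiling with Inequality} to \textsc{$k$-Center} in planar graphs. Their construction works on two scales. The coarse edge lengths, together with a budget that has no slack, force each gadget into one of its intended states. The pair of numbers that a state represents is stored in small corrections to the lengths. Each correction is added on one side of the gadget and subtracted on the other, so that no state is better than another in isolation. The numbers only matter on the part of the input that two neighbouring gadgets cover together, and this is where they are compared.

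We use the same two scales, with side lengths of boxes in place of edge lengths. The comparison has to work differently, however. In \textsc{$k$-Center} a single uncovered vertex exposes a violated constraint, whereas a volume is a sum that reacts to every correction. We therefore balance the corrections of each box so that they cancel to first order. What remains are products of corrections belonging to overlapping boxes. A third and even smaller scale lets us complete these products to squares, so that two boxes storing the numbers $a$ and $a'$ lose a volume proportional to $(a-a')^2$. In three dimensions the overlapping boxes can be arranged in a grid. In four dimensions one box can overlap a whole interval of other boxes, which allows us to test the sum of $\Omega(k)$ numbers at once.

\subsection{Related work}

The function $\mu$ is monotone and submodular, so the greedy algorithm gives a $(1-1/e)$-approximation~\cite{NWF78}. If $d$ is part of the input, then already evaluating $\mu$ is \#P-hard~\cite{BF10}. The survey~\cite{GFP21} covers further algorithms for \hss. The NP-hardness proof of Bringmann et al.~\cite{BCE17} places boxes at the lattice points of a plane $x+y+z=\mathrm{const}$ and adds further boxes in the notches between them. Our coarse arrangement in Section~\ref{sec:three} is modelled on theirs. Emmerich~\cite{Emm26} recently used their construction to prove NP-hardness of subset selection for the integral $R_2$ indicator. Bhore, Chan, and Manurangsi~\cite{BCM26} study the approximability of maximizing the volume of a union of more general objects, such as boxes that are not anchored.

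The closest analogue of our results is due to Bringmann, Kisfaludi-Bak, Pilipczuk, and van Leeuwen~\cite{BKPL19}. They consider covering a given finite point set by $k$ orthants from a given family, and show that under ETH the optimal exponent is $\Theta(\sqrt{k})$ for $d=3$ and $\Theta(k)$ for $d\geq 4$. In that problem a reduction can place a point wherever it wants to test a constraint. In \hss{} the measure to be covered is uniform and cannot be chosen. A similar jump in the exponent occurs for \textsc{$k$-Median} with given candidate centers~\cite{CMRR18}.

\section{The reduction}\label{sec:reduction}

All three theorems use the same reduction, which we describe here for an arbitrary coarse arrangement of boxes in a fixed dimension $d\geq 3$. Sections~\ref{sec:three} and~\ref{sec:four} supply the arrangements. We write $[q]=\{1,\dots,q\}$, denote the unit vectors by $e_1,\dots,e_d$, and say that $p$ \emph{dominates} $p'$ if $p\geq p'$ in every coordinate.

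\begin{dfn}\label{dfn:template}
A \emph{template} consists of points $z_1,\dots,z_k\in[M]^d$, none of which dominates another, a set $U\subseteq[k]$, and a polynomial $\Phi$ with integer coefficients in the coordinates of vectors $y_v\in\R^d$, $v\in U$, such that
\[
\mu\big(\{z_v+y_v\mid v\in U\}\cup\{z_v\mid v\notin U\}\big)=\Phi(y)
\]
whenever $\|y_v\|_\infty\leq 1/4$ for all $v\in U$. The point $z_v$ is \emph{movable} if $v\in U$, and \emph{fixed} otherwise.
\end{dfn}

We group the monomials of $\Phi$ as
\[
\Phi(y)=V_0+\sum_{v\in U}\langle\nabla_v,y_v\rangle+\sum_{v\in U}q_v(y_v)+C(y)+R(y).
\]
Here $q_v$ contains the monomials of degree two that involve only $y_v$. The \emph{cross term} $C$ contains the remaining monomials of degree two, and $R$ contains those of higher degree. We call $\nabla_v\in\mathbb{Z}^d$ the \emph{gradient} of $z_v$, and a vector $u$ is \emph{balanced} for $z_v$ if $\langle\nabla_v,u\rangle=0$.

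\begin{claim}\label{clm:private}
For every $v\in[k]$ we have $\mu(\{z_w\mid w\neq v\})\leq V_0-1$. If $v\in U$, then the first entry $\nabla_{v,1}$ of the gradient is at least $1$.
\end{claim}
\begin{proof}
Suppose that $x$ is strictly larger than $z_v-(1,\dots,1)$ in every coordinate. Then $x\notin\bx(z_w)$ for all $w\neq v$, since otherwise $z_w$ would dominate $z_v$ by integrality. Hence the open unit cube with top corner $z_v$ is covered by $\bx(z_v)$ alone, which proves the first statement. For the same reason, moving $z_v$ by $te_1$ with $0<t\leq 1/4$ increases the volume by at least $t$. Letting $t$ tend to zero proves the second statement.
\end{proof}

The problem from which we reduce sees only the cross term.

\begin{dfn}\label{dfn:bc}
An instance of \textsc{Balanced Choice} (\bc) consists of a template and a non-empty list $S_v$ of \emph{options} for each $v\in U$. An option $(u,\theta)$ has a \emph{direction} $u\in\mathbb{Q}^d$ that is balanced for $z_v$, and a \emph{weight} $\theta\in\mathbb{Z}$. A \emph{choice} picks one option $(u_v,\theta_v)$ from each list, and its \emph{value} is
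\[
Q=C\big((u_v)_{v\in U}\big)+\sum_{v\in U}\theta_v.
\]
We only admit instances in which every choice has an integer value. A \emph{solution} is a choice with $Q\geq 0$.
\end{dfn}

The \emph{magnitude} $\Gamma$ of an instance is the smallest integer that bounds all of the following from above: $k$, $d$, $M+1$, the sum of the absolute values of the coefficients of $\Phi$, and $\|u\|_\infty$ and $|\theta|$ for every option. The remainder of this section proves the following lemma.

\begin{lem}\label{lem:reduction}
Given a \bc{} instance with a template of $k$ points in $\R^d$, an equivalent instance of the decision version of \hss{} in $\R^d$ with budget $k$ can be computed in polynomial time. It has at most $k+\sum_{v\in U}|S_v|$ points, and their coordinates are positive integers of size $\Gamma^{O(d)}$.
\end{lem}

\subsection{Construction}

Let $\eps=1/(30\Gamma^{d+2})$. We create a group $P_v$ of points for every $v\in[k]$. If $z_v$ is fixed, then $P_v=\{z_v\}$. Otherwise $P_v$ contains a point $z_v+y$ for each option $(u,\theta)\in S_v$, where $y$ is obtained from
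\[
\eps u+\eps^2\eta\, e_1,\qquad\text{with}\quad \eta=\frac{\theta-q_v(u)}{\nabla_{v,1}},
\]
by rounding each coordinate down to a multiple of $\eps^3$. Thus the direction is stored on scale~$\eps$. The correction on scale $\eps^2$ replaces the quadratic term $q_v(u)$ of the point by the weight $\theta$.

Claim~\ref{clm:private} gives $|\eta|\leq\Gamma+\Gamma^3\leq 2\Gamma^3$. Since $3\eps\Gamma^2\leq 1$, we get
\begin{equation}\label{eq:small}
\|y-\eps u\|_\infty\leq 3\eps^2\Gamma^3
\qquad\text{and}\qquad
\|y\|_\infty\leq 2\eps\Gamma\leq 1/4.
\end{equation}
In particular, the groups are pairwise disjoint and all coordinates are positive. The \hss{} instance has point set $P=\bigcup_{v\in[k]} P_v$, budget $k$, and threshold $V=V_0-\eps^2/2$. Multiplying all coordinates by $\eps^{-3}$ and the threshold by $\eps^{-3d}$ yields integers of the size stated in Lemma~\ref{lem:reduction}. We analyse the instance before this scaling.

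\subsection{A solution to the \bc{} instance implies a selection of volume at least $V$}

Each choice defines a selection of $k$ points, consisting of the fixed points and the points created for the chosen options. The volume of this selection reveals the value of the choice.

\begin{claim}\label{clm:value}
If $S$ is the selection defined by a choice of value $Q$, then $|\mu(S)-V_0-\eps^2Q|\leq 0.3\,\eps^2$.
\end{claim}
\begin{proof}
By~\eqref{eq:small} we have $\mu(S)=\Phi(y)$, where $y_v$ is the displacement for the chosen option $(u_v,\theta_v)$. We simplify each non-constant monomial of $\Phi$ and bound the error, ignoring the coefficient for now.
\begin{itemize}
\item In a monomial of degree one we undo the rounding. The error is at most $\eps^3$.
\item In a monomial of degree two we replace each $y_v$ by $\eps u_v$. By~\eqref{eq:small} the error is at most $2\cdot\eps\Gamma\cdot 3\eps^2\Gamma^3+9\eps^4\Gamma^6\leq 9\Gamma^4\eps^3$.
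\item We drop every monomial of higher degree. The error is at most $(2\eps\Gamma)^3\leq 9\Gamma^4\eps^3$.
\end{itemize}
The absolute values of the coefficients sum to at most $\Gamma$. So the total error is at most $9\Gamma^5\eps^3\leq 0.3\,\eps^2$, using $d\geq 3$. As the directions are balanced, the simplified expression equals
\[
V_0+\eps^2\sum_{v\in U}\big(\theta_v-q_v(u_v)\big)+\eps^2\sum_{v\in U}q_v(u_v)+\eps^2C(u)=V_0+\eps^2Q.\qedhere
\]
\end{proof}

A solution has $Q\geq 0$, and so its selection has volume at least $V_0-0.3\,\eps^2>V$.

\subsection{A selection of volume at least $V$ implies a solution to the \bc{} instance}

Let $S\subseteq P$ satisfy $|S|\leq k$ and $\mu(S)\geq V$. We first show that $S$ meets every group. Assume that it misses $P_v$. By~\eqref{eq:small}, every point of $S$ is dominated by $z_w+2\eps\Gamma\cdot(1,\dots,1)$ for some $w\neq v$. Enlarging one box of the template in this way adds a volume of at most $d\cdot 2\eps\Gamma\cdot(M+1)^{d-1}$. Hence Claim~\ref{clm:private} gives the contradiction
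\[
\mu(S)\leq V_0-1+2\eps\Gamma\cdot kd(M+1)^{d-1}\leq V_0-1+2\eps\Gamma^{d+2}=V_0-\tfrac{14}{15}<V.
\]

There are $k$ disjoint groups, so $S$ contains exactly one point of each, and is therefore the selection defined by some choice. If this choice had a negative value, then $Q\leq -1$ by integrality, and Claim~\ref{clm:value} would give $\mu(S)\leq V_0-0.7\,\eps^2<V$. Thus the choice is a solution, and Lemma~\ref{lem:reduction} follows.

\section{A template for three dimensions}\label{sec:three}

For $g\in\mathbb{N}_0^3$ let $|g|=g_1+g_2+g_3$. Given an integer $m\geq 1$, our template consists of three layers:
\begin{itemize}
\item a fixed point $3g+(3,3,3)$ for every $g\in\mathbb{N}_0^3$ with $|g|=m-1$,
\item a movable \emph{lower} point $A_g=3g+(2,2,2)$ for every $g\in\mathbb{N}_0^3$ with $|g|=m$, and
\item a movable \emph{upper} point $B_h=3h+(1,1,1)$ for every $h\in\mathbb{N}_0^3$ with $|h|=m+1$.
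\end{itemize}
We denote the displacement of $A_g$ by $x^g$ and that of $B_h$ by $y^h$. The next lemma shows that the movable points interact along the edges of a honeycomb, and that each edge compares one coordinate.

\begin{lem}\label{lem:three}
These $\Theta(m^2)$ points form a template. Its polynomial $\Phi$ can be computed in $m^{O(1)}$ time and has coefficients of size $m^{O(1)}$. Every lower point, and every upper point $B_h$ with $h\geq(1,1,1)$, has gradient $(3,3,3)$. If the coordinates of each $y^h$ sum to zero, then the cross term is
\[
C=\sum_{|g|=m}\ \sum_{c\in[3]} x^g_c\,y^{g+e_c}_c.
\]
\end{lem}
\begin{proof}
The points are distinct and all have coordinate sum $3m+6$, so none dominates another. Write the displaced points as $3g+\alpha^g$ and $3h+\beta^h$, where $\alpha^g_c=2+x^g_c$ and $\beta^h_c=1+y^h_c$. For displacements of norm at most $1/4$, all these offsets lie strictly between $0$ and $3$, and every $\beta$-offset is smaller than every $\alpha$-offset.

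We compute the covered volume separately in each cube $K_g=3g+(0,3]^3$, where $g\in\mathbb{N}_0^3$. The box of a point with index $g'$, from any of the three layers, meets $K_g$ if and only if $g\leq g'$. Consequently, the cubes with $|g|\geq m+2$ are not met at all. Those with $|g|\leq m-1$ are covered completely by the fixed points. A cube $K_h$ with $|h|=m+1$ is met only by the box of $B_h$, which covers a volume of $\beta^h_1\beta^h_2\beta^h_3$ in it.

A cube $K_g$ with $|g|=m$ is met by the boxes of $A_g$, $B_{g+e_1}$, $B_{g+e_2}$, and $B_{g+e_3}$. In coordinates $\xi\in(0,3]^3$ relative to the cube, $A_g$ covers the set $\{\xi\leq\alpha^g\}$. The point $B_{g+e_c}$ covers the bar $\{\xi_l\leq\beta^{g+e_c}_l\text{ for both }l\neq c\}$. The part of this bar outside the box of $A_g$ is given by $\xi_c>\alpha^g_c$. It is disjoint from the other two bars, since on these $\xi_c$ is bounded by a $\beta$-offset. Summing over all cubes gives
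\[
\Phi=27\binom{m+2}{3}+\sum_{|h|=m+1}\beta^h_1\beta^h_2\beta^h_3
+\sum_{|g|=m}\Big(\alpha^g_1\alpha^g_2\alpha^g_3+\sum_{c\in[3]}(3-\alpha^g_c)\prod_{l\neq c}\beta^{g+e_c}_l\Big).
\]

The coefficient of $x^g_c$ in $\Phi$ is $4-1=3$. If $h\geq(1,1,1)$, then $\beta^h_l$ occurs in the term for $K_h$ and in the terms for the two cubes $K_{h-e_c}$ with $c\neq l$. Each of them contributes $1$ to the coefficient of $y^h_l$, which is thus also $3$. Finally, monomials involving two different points only come from the products $(1-x^g_c)\prod_{l\neq c}(1+y^{g+e_c}_l)$. Those of degree two sum to $-x^g_c\sum_{l\neq c}y^{g+e_c}_l$. This equals $x^g_c\,y^{g+e_c}_c$ if the coordinates of $y^{g+e_c}$ sum to zero.
\end{proof}

We now reduce from \textsc{Grid Tiling}, which is due to Marx~\cite{Marx07}. Its input is a non-empty set $S_{i,j}\subseteq[\sigma]^2$ for all $i,j\in[\kappa]$. A solution takes one pair from each set, such that
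\begin{itemize}
\item the pairs from $S_{i,j}$ and $S_{i+1,j}$ have the same first entry whenever $i<\kappa$, and
\item the pairs from $S_{i,j}$ and $S_{i,j+1}$ have the same second entry whenever $j<\kappa$.
\end{itemize}
This problem is W[1]-hard for parameter $\kappa$, and ETH excludes an $f(\kappa)\cdot\sigma^{o(\kappa)}$ time algorithm for every computable $f$~\cite[Section~14.4.1]{book}.

We use the template with $m=2\kappa$. The \emph{gadget} of $S_{i,j}$ consists of the two points $A_{g(i,j)}$ and $B_{h(i,j)}$, where
\[
g(i,j)=(i,\,j,\,m-i-j)\qquad\text{and}\qquad h(i,j)=(i,\,j,\,m+1-i-j).
\]
Both points have gradient $(3,3,3)$. If $A_g$ and $B_{g+e_c}$ both belong to gadgets, we say that they form a \emph{link of type $c$}. Each point lies in at most one link of each type. The links are exactly those given by
\[
g(i,j)+e_1=h(i+1,j),\qquad g(i,j)+e_2=h(i,j+1),\qquad g(i,j)+e_3=h(i,j),
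\]
where $i<\kappa$ in the first case and $j<\kappa$ in the second. So links of types $1$ and $2$ join neighbouring gadgets, and a link of type $3$ joins the two points of one gadget.

We encode a pair $(a,b)\in[\sigma]^2$ by the vector
\[
\varphi(a,b)=(a,\ \sigma b,\ -a-\sigma b).
\]
Its coordinates sum to zero, so it is balanced for all gadget points. Its third coordinate alone determines both $a$ and $b$. Each of the two points in the gadget of $S_{i,j}$ receives one option for every $(a,b)\in S_{i,j}$. The direction is $2\varphi(a,b)$ for the lower point and $\varphi(a,b)$ for the upper point. The weight is $-\sum_c\varphi_c(a,b)^2$, where $c$ ranges over the types of the links containing the point. All other movable points receive a single option, with direction zero and weight zero.

\begin{lem}\label{lem:grid}
This \bc{} instance has a solution if and only if the \textsc{Grid Tiling} instance has one.
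\end{lem}
\begin{proof}
A choice assigns a pair $s(Z)\in S_{i,j}$ to each point $Z$ in the gadget of $S_{i,j}$. By Lemma~\ref{lem:three}, only links contribute to the cross term, and a link $(A,B)$ of type $c$ contributes $2\varphi_c(s(A))\,\varphi_c(s(B))$. Adding the weights gives the integer
\[
Q=-\sum_{c\in[3]}\ \sum_{\text{links }(A,B)\text{ of type }c}\big(\varphi_c(s(A))-\varphi_c(s(B))\big)^2.
\]
Thus $Q\geq 0$ if and only if all these squares vanish. The squares of type $3$ vanish exactly if the two points of each gadget have the same pair. Given this, the squares of types $1$ and $2$ vanish exactly if these pairs meet the two conditions of \textsc{Grid Tiling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The \bc{} instance has magnitude $(\kappa\sigma)^{O(1)}$. By Lemmas~\ref{lem:reduction} and~\ref{lem:grid} we obtain an equivalent \hss{} instance in $\R^3$ with $k=\Theta(\kappa^2)$ and $n=O(\kappa^2\sigma^2)$. It can be written down in unary in $(\kappa\sigma)^{O(1)}$ time. This proves W[1]-hardness and excludes a runtime of $f(k)\cdot N^{o(\sqrt{k})}$.

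For the last bound, recall that under ETH \textsc{3-Colouring} cannot be solved in $2^{o(\kappa)}$ time on graphs with vertex set $[\kappa]$~\cite{IPZ01}. Given such a graph, let $\sigma=3$ and $S_{i,i}=\{(a,a)\mid a\in[3]\}$. For $i\neq j$, let $S_{i,j}$ contain the pairs with distinct entries if $ij$ is an edge, and all pairs otherwise. The solutions of this \textsc{Grid Tiling} instance correspond to the proper colourings. The resulting \hss{} instance has $n=O(\kappa^2)$ and $N=\kappa^{O(1)}$.
\end{proof}

\section{A template for four dimensions}\label{sec:four}

Appending a coordinate equal to $1$ to every point preserves all volumes. It therefore suffices to prove Theorems~\ref{thm:four} and~\ref{thm:unary} for $d=4$. We view $\R^4$ as $\R^2\times\R^2$ and refer to the two \emph{halves} of a point. As in the standard example of a union of orthants with quadratic complexity, we place a staircase in each of the two planes. For an integer $m\geq 2$ this staircase is
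\[
T=\bigcup_{\ell\in[m-1]}[0,3\ell]\times[0,3(m-\ell)].
\]
It has $m$ notches, with corners $o_j=(3(j-1),\,3(m-j))$ for $j\in[m]$. If $0<p,q<3$, then up to a null set $\bx(o_j+(p,q))\setminus T$ is the rectangle $o_j+(0,p]\times(0,q]$. Such rectangles are disjoint for different $j$.

The template also depends on $r\leq m$ \emph{intervals} $(s_i,t_i)$, where $i\in[r]$ and $1\leq s_i<t_i\leq m$. With $M=3m+1$, it consists of
\begin{itemize}
\item the fixed points $(3\ell,\,3(m-\ell),\,M,\,M)$ and $(M,\,M,\,3\ell,\,3(m-\ell))$ for $\ell\in[m-1]$,
\item a movable point $A_i=\big(o_i+(1,1),\ 3(t_i-1)+1,\ 3(m-s_i)+1\big)$ for each $i\in[r]$, and
\item a movable point $B_j=\big(3m,\ 3m,\ o_j+(2,2)\big)$ for each $j\in[m]$.
\end{itemize}
These are $k=3m+r-2$ points. In the second plane, $B_j$ occupies a rectangle in notch $j$. The box of $A_i$ contains the rectangles strictly between notches $s_i$ and $t_i$, and it cuts through the two rectangles at the ends.

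We denote the displacement of $A_i$ by $x^i$ and that of $B_j$ by $y^j$. We will only use directions with $x^i_2=0$, and describe them by the three \emph{parameters}
\[
\lambda_i=x^i_1+x^i_4,\qquad \omega_i=x^i_1,\qquad \rho_i=x^i_1+x^i_3.
\]
They govern the left end, the interior, and the right end of the interval, respectively.

\begin{lem}\label{lem:four}
These points form a template. Its polynomial $\Phi$ can be computed in $m^{O(1)}$ time and has coefficients of size $m^{O(1)}$. If $x^i_2=0$ for all $i$, then the cross term is
\begin{equation}\label{eq:cross}
C=-\sum_{i\in[r]}\Big(\lambda_i\,y^{s_i}_3+\rho_i\,y^{t_i}_4+2\omega_i\sum_{s_i<j<t_i}(y^j_3+y^j_4)\Big).
\end{equation}
Moreover, any integer values for two of the parameters $\lambda_i,\omega_i,\rho_i$ can be completed to a balanced direction for $A_i$ with $x^i_2=0$. Any integer values for $y^j_3$ and $y^j_4$ can be completed to a balanced direction for $B_j$. In both cases the direction is rational, can be computed in polynomial time, and has norm at most $m^{O(1)}$ times the largest prescribed absolute value.
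\end{lem}
\begin{proof}
We first check that no point dominates another. The fixed points are pairwise incomparable, and each has a coordinate $M$, which no movable point reaches. Both halves of every movable point lie outside $T$, while one half of every fixed point lies in $T$. So no fixed point dominates a movable one. The points $A_i$ have pairwise incomparable first halves, and the points $B_j$ have pairwise incomparable second halves. The first coordinate of $B_j$ exceeds that of $A_i$. Finally, if $B_j$ dominated $A_i$, then the last two coordinates would give $t_i\leq j\leq s_i$, which is impossible.

Now let all displacements have norm at most $1/4$, and put $p_j=2+y^j_3$ and $q_j=2+y^j_4$. All boxes lie in $[0,M]^4$, and the fixed points cover the set $F=(T\times[0,M]^2)\cup([0,M]^2\times T)$. We ignore null sets and write $|\cdot|$ for area and volume.

Outside $F$, the displaced point $B_j$ covers $Y_j\times R'_j$, where $Y_j=\bx(3m+y^j_1,\,3m+y^j_2)\setminus T$, and $R'_j$ is the $p_j\times q_j$ rectangle in notch $j$. These sets are disjoint for different $j$. Likewise, outside $F$ the displaced point $A_i$ covers $R_i\times Z_i$. Here $R_i$ is the $(1+x^i_1)\times(1+x^i_2)$ rectangle in notch $i$, and $Z_i$ is the box of the second half of the point, minus $T$. These sets are disjoint for different $i$. Since $R_i\subseteq Y_j$ for all $i$ and $j$, the total volume is
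\begin{equation}\label{eq:phi}
\Phi=|F|+\sum_{j\in[m]}\big((3m+y^j_1)(3m+y^j_2)-|T|\big)\,p_jq_j+\sum_{i\in[r]}(1+x^i_1)(1+x^i_2)\,G_i,
\end{equation}
where $G_i=|Z_i|-\sum_{j\in[m]}|Z_i\cap R'_j|$.

To compute $G_i$, let $\Delta=t_i-s_i\geq 1$. The set $Z_i$ arises from the rectangle with lower left corner $(3(s_i-1),\,3(m-t_i))$ and side lengths $3\Delta+1+x^i_3$ and $3\Delta+1+x^i_4$ by removing its intersection with $T$. This intersection consists of $\Delta(\Delta+1)/2$ squares of side length $3$. The set $Z_i$ contains $R'_j$ if $s_i<j<t_i$, and it misses $R'_j$ if $j<s_i$ or $j>t_i$. Since $1+x^i_3$ and $1+x^i_4$ are smaller than all $p_j$ and $q_j$, it meets $R'_{t_i}$ in area $(1+x^i_3)\,q_{t_i}$ and $R'_{s_i}$ in area $(1+x^i_4)\,p_{s_i}$. Therefore
\begin{multline*}
G_i=(3\Delta+1+x^i_3)(3\Delta+1+x^i_4)-\tfrac{9}{2}\Delta(\Delta+1)\\
-(1+x^i_3)\,q_{t_i}-(1+x^i_4)\,p_{s_i}-\sum_{s_i<j<t_i}p_jq_j.
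\end{multline*}
So $\Phi$ is a polynomial with integer coefficients of size $m^{O(1)}$. Monomials involving two different points only come from the last sum in~\eqref{eq:phi}. For $x^i_2=0$, those of degree two in its $i$-th term add up to
\[
-(x^i_1+x^i_3)\,y^{t_i}_4-(x^i_1+x^i_4)\,y^{s_i}_3-2x^i_1\sum_{s_i<j<t_i}(y^j_3+y^j_4),
\]
which proves~\eqref{eq:cross}.

It remains to construct balanced directions. For zero displacements we have $G_i=\gamma$, where $\gamma=(9\Delta^2-5\Delta+2)/2$, and the gradient of $A_i$ is $(\gamma,\,\gamma,\,3\Delta-1,\,3\Delta-1)$. Hence a direction with $x^i_2=0$ is balanced if and only if
\[
\frac{9\Delta^2-17\Delta+6}{2}\cdot\omega_i+(3\Delta-1)(\lambda_i+\rho_i)=0.
\]
The coefficient of $\omega_i$ equals $-1$ for $\Delta=1$ and is positive for $\Delta\geq 2$. Thus all three parameters have non-zero integer coefficients of size $O(m^2)$, and we can solve for any one of them. For $B_j$ we set $y^j_2=0$ and solve for $y^j_1$. This is possible because the first entry of the gradient is at least $1$ by Claim~\ref{clm:private}, and all entries have size $m^{O(1)}$.
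\end{proof}

Our first use of this template tests whether $r$ numbers sum to zero. The square of their sum contains the product of every two of them, whereas~\eqref{eq:cross} only multiplies a number stored at some $A_i$ with a number stored at some $B_j$. We therefore store each number twice. The right ends of the intervals force the two copies to agree, and the interiors provide the products.

\begin{lem}\label{lem:sum}
Let $L_1,\dots,L_r$ be non-empty sets of integers of absolute value at most $W$, where $W\geq 1$. In polynomial time we can compute an \hss{} instance in $\R^4$ with $k=4r+1$ and $n\leq k+2\sum_i|L_i|$ that is a yes-instance if and only if there are $a_i\in L_i$ with $a_1+\dots+a_r=0$.
\end{lem}
\begin{proof}
Take $m=r+1$ and the intervals $(s_i,t_i)=(1,i+1)$, and let $K=r^2W^2$. The point $B_1$ has a single option, with direction zero and weight zero. For each $i\in[r]$ we create the following options, completing the directions by Lemma~\ref{lem:four}:
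\begin{itemize}
\item for every $a\in L_i$, an option of $A_i$ with $\omega_i=a$, $\rho_i=2Ka$, and weight $-(K+1)a^2$, and
\item for every $b\in L_i$, an option of $B_{i+1}$ with $y^{i+1}_3=2b$, $y^{i+1}_4=-b$, and weight $-Kb^2$.
\end{itemize}
Consider a choice that picks $a_i$ at $A_i$ and $b_i$ at $B_{i+1}$. The parameters $\lambda_i$ drop out of~\eqref{eq:cross}, since $y^1=0$. Hence $C=2K\sum_i a_ib_i-2\sum_{j<i}a_ib_j$, and the value is the integer
\[
Q=-K\sum_{i\in[r]}(a_i-b_i)^2-\sum_{i\in[r]}a_i^2-2\sum_{1\leq j<i\leq r}a_ib_j.
\]
If $a_i\neq b_i$ for some $i$, then $Q\leq-K+r(r-1)W^2<0$. Otherwise $Q=-(a_1+\dots+a_r)^2$. So the \bc{} instance has a solution exactly if the sum zero can be attained. Its magnitude is $(rW)^{O(1)}$, and Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Under ETH there is a $\delta>0$ such that \textsc{Subset Sum} with $\nu$ items, in which all numbers have $O(\nu)$ bits, cannot be solved in $O(2^{\delta\nu})$ time. This follows from the sparsification lemma~\cite{IPZ01} and the textbook reduction from \textsc{3-SAT}~\cite[Section~34.5.5]{CLRS}, which uses two items and one decimal digit for each variable and each clause.

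As in the lower bound of P\u{a}tra\c{s}cu and Williams for \textsc{$k$-Sum}~\cite{PW10}, we split the instance into blocks and enumerate each block. Partition the items into $r$ blocks of size at most $\lceil\nu/r\rceil$, and let $L_i$ be the set of all subset sums of block $i$. Subtract the target from every element of $L_1$, and apply Lemma~\ref{lem:sum}. For any constant $r$, the time for this reduction, and hence also $N$, is $O(2^{c\nu/r})$, where the constant $c$ does not depend on $r$. An algorithm for \hss{} with runtime $f(k)\cdot N^{\psi(k)}$ would then solve \textsc{Subset Sum} in time
\[
O\big(2^{c\nu(1+\psi(4r+1))/r}\big).
\]
If $\psi(k)=o(k)$, then a sufficiently large constant $r$ makes this $O(2^{\delta\nu})$, a contradiction.

For the second bound we take $r=\nu$. Each set $L_i$ then has at most two elements, so $n=O(\nu)$ and $N=\nu^{O(1)}$. A runtime of $2^{o(n)}\cdot N^{O(1)}$ would again contradict ETH.
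\end{proof}

Our second use of the template switches off the interiors of the intervals and works with both of their ends. Each interval then acts as an edge between two arbitrary points $B_j$, so that the grid of Section~\ref{sec:three} can be replaced by any graph.

\begin{proof}[Proof of Theorem~\ref{thm:unary}]
We reduce from binary constraint satisfaction. The variables take values in $[\sigma]$, and there are $r$ constraints. The $i$-th constraint requires the values of two distinct variables $s_i$ and $t_i$ to form a pair from a non-empty set $E_i\subseteq[\sigma]^2$. By Marx's lower bound for \textsc{Partitioned Subgraph Isomorphism}~\cite{Marx10}, which is a special case, ETH excludes an $f(r)\cdot\sigma^{o(r/\log r)}$ time algorithm for every computable $f$. After adding or removing unconstrained variables, we may assume that the set of variables is $[m]$ with $m=2r$. We may also assume that $s_i<t_i$ for all $i$.

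We use the template with the intervals $(s_i,t_i)$, which has $k=7r-2$ points. Let $\deg(j)$ be the number of constraints containing variable $j$. Using Lemma~\ref{lem:four}, we create
\begin{itemize}
\item for every $(a,b)\in E_i$, an option of $A_i$ with $\lambda_i=-2a$, $\rho_i=2b$, and weight $-a^2-b^2$, and
\item for every $v\in[\sigma]$, an option of $B_j$ with $y^j_3=v$, $y^j_4=-v$, and weight $-\deg(j)\,v^2$.
\end{itemize}
Consider a choice that picks $(a_i,b_i)$ at $A_i$ and $v_j$ at $B_j$. The parameters $\omega_i$ drop out of~\eqref{eq:cross}, since $y^j_3+y^j_4=0$ for all $j$. Hence $C=\sum_i(2a_iv_{s_i}+2b_iv_{t_i})$, and the value is the integer
\[
Q=-\sum_{i\in[r]}\Big((a_i-v_{s_i})^2+(b_i-v_{t_i})^2\Big).
\]
A choice with $Q\geq 0$ therefore exists if and only if some assignment satisfies all constraints. The magnitude is $(r\sigma)^{O(1)}$. So Lemma~\ref{lem:reduction} yields an equivalent \hss{} instance in $\R^4$ with $k=\Theta(r)$, which can be written down in unary in $(r\sigma)^{O(1)}$ time. The theorem follows.
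\end{proof}

\end{document}
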